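\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\twocore}[1]{2\textup{-core}(#1)}
\newcommand{\Ho}[1]{\mathcal{H}^{\mathrm{o}}_{#1}}
\newcommand{\He}[1]{\mathcal{H}^{\mathrm{e}}_{#1}}
\DeclareMathOperator*{\pf}{Pf}

\begin{document}
\title[The $2$-core Littlewood identities]
{A short proof of the $2$-core Littlewood identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of two Littlewood identities for Schur
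functions indexed by partitions with empty $2$-core. They were conjectured
by Lee, Rains and Warnaar and first proved by Albion using Koornwinder
polynomials. Our proof combines Schur's Pfaffian with a single power series
expansion in two variables.
\end{abstract}

\maketitle

\section{Introduction}
Among the Schur function summations recorded by Littlewood
\cite[p.~238]{Littlewood40} are
\begin{equation}\label{Eq_classical}
\sum_{\text{$\la$ even}}s_\la(x)=\prod_{i\leq j}\frac{1}{1-x_ix_j}
\quad\text{and}\quad
\sum_{\text{$\la'$ even}}s_\la(x)=\prod_{i<j}\frac{1}{1-x_ix_j},
\end{equation}
in which $x=(x_1,x_2,\dots)$, the prime stands for conjugation, and a
partition is called even when all of its parts are.
Lee, Rains and Warnaar \cite[Conjecture~9.5]{LRW20} proposed Macdonald
polynomial deformations of these formulae which are supported on the larger
set of partitions with empty $2$-core.
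The Schur case of their conjecture was settled by Albion
\cite[Theorem~1.1]{Albion21}, and in this note we show that it admits a much
simpler proof.

For a square $(i,j)$ of $\la$ let $h(i,j):=\la_i+\la_j'-i-j+1$ be its hook
length. We collect the odd and the even hook lengths of $\la$ in the
multisets $\Ho{\la}$ and $\He{\la}$ and, as in \cite{Albion21}, put
\begin{equation}\label{Eq_varsigma}
\varsigma(\la):=\sum_{(i,j)\in\la}(-1)^{h(i,j)}(\la_i-i).
\end{equation}
We also write $(a;q)_r:=\prod_{0\leq i<r}(1-aq^i)$ for $0\leq r\leq\infty$,
and $\hat\La_{\mathbb{F}}$ for the ring of symmetric functions over
$\mathbb{F}$, completed by degree.

\begin{theorem}[Albion]\label{Thm_main}
In $\hat\La_{\mathbb{Q}(q)}$,
\begin{equation}\label{Eq_L1}
\sum_{\substack{\la\\\twocore{\la}=0}}
q^{\varsigma(\la)}
\frac{\prod_{h\in\Ho{\la}}(1-q^h)}{\prod_{h\in\He{\la}}(1-q^h)}s_\la(x)
=\prod_{i\geq 1}\frac{(qx_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}
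\prod_{i<j}\frac{1}{1-x_ix_j}
\end{equation}
and
\begin{equation}\label{Eq_L2}
\sum_{\substack{\la\\\twocore{\la}=0}}
q^{\varsigma(\la')}
\frac{\prod_{h\in\Ho{\la}}(1-q^h)}{\prod_{h\in\He{\la}}(1-q^h)}s_\la(x)
=\prod_{i\geq 1}\frac{(q^2x_i^2;q^2)_\infty}{(qx_i^2;q^2)_\infty}
\prod_{i<j}\frac{1}{1-x_ix_j}.
\end{equation}
\end{theorem}

At $q=0$ the two products become those of \eqref{Eq_classical}.
At $q=1$ the two identities merge into one, also due to Albion.

\begin{corollary}\label{Cor}
In $\hat\La_{\mathbb{Q}}$,
\[
\sum_{\substack{\la\\\twocore{\la}=0}}
\frac{\prod_{h\in\Ho{\la}}h}{\prod_{h\in\He{\la}}h}s_\la(x)
=\prod_{i\geq 1}\frac{1}{(1-x_i^2)^{1/2}}\prod_{i<j}\frac{1}{1-x_ix_j}.
\]
\end{corollary}

The proof in \cite{Albion21}, which is the only earlier one we know of,
begins with Pfaffian formulae for two Koornwinder integrals
\cite[Proposition~9.3]{LRW20}.
The Pfaffians are evaluated by means of Cauchy-type determinants and
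auxiliary identities for $\varsigma$.
The theory of Rains and Warnaar \cite{RW21} then turns the integrals into
bounded Littlewood identities, and the theorem follows from the asymptotics
of Koornwinder polynomials of rectangular shape.

We instead read off the coefficient of $s_\la$ in the product side of
\eqref{Eq_L1}.
Apart from textbook facts on partitions and Schur functions, this takes
only the $q$-binomial theorem and Schur's Pfaffian.
No integrals or orthogonal polynomials occur, and $\varsigma(\la)$ emerges
exactly as it is defined in \eqref{Eq_varsigma}.
The integral evaluations and bounded identities of \cite{Albion21}, which are
of interest in their own right, are bypassed and not reproved.

The use of Pfaffians to sum Schur functions is well established; see
Stembridge \cite{Stembridge90} and Ishikawa and Wakayama \cite{IW95}.
The closest precedent for our argument is the proof by the latter two authors
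\cite[\S5]{IW06} of Kawanaka's hook-length identity \cite{Kawanaka99}.
Moreover, the Pfaffian at which we arrive is, up to rescaling, one of the two
found in \cite{LRW20} and evaluated in \cite{Albion21}.
What we add is Proposition~\ref{Prop_two}, which connects this Pfaffian
directly to the product side.

Section~\ref{Sec_pre} recalls the classical material.
The two-variable expansion is established in Section~\ref{Sec_two}, and the
theorem and its corollary are deduced in Section~\ref{Sec_proofs}.

\section{Partitions, Schur functions and Pfaffians}\label{Sec_pre}
Throughout, $n$ is a positive integer, and $\chi(P)$ is $1$ or $0$ according
as the statement $P$ is true or false.

\subsection{Partitions}
To a partition $\la$ with at most $2n$ parts we attach the set
\[
K:=\{k_1>k_2>\dots>k_{2n}\},\qquad k_i:=\la_i+2n-i.
\]
Two standard properties of $K$ will be needed
\cite[\S I.1, Examples~1 and~8]{Macdonald95}.
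\begin{enumerate}
\item[(A)] The hook lengths in row $i$ of $\la$ are the numbers $k_i-l$,
where $0\leq l<k_i$ and $l\notin K$.
\item[(B)] We have $\twocore{\la}=0$ if and only if exactly $n$ elements of
$K$ are odd.
\end{enumerate}
Here the $2$-core is the partition left when dominoes have been removed from
$\la$ for as long as possible.
Removing a domino lowers an element of $K$ by $2$ to a vacant nonnegative
value, and the empty partition has $K=\{0,1,\dots,2n-1\}$, which explains (B).

\subsection{Schur functions}
In $2n$ variables the Schur function $s_\la$ is zero if $\la$ has more than
$2n$ parts, and is otherwise equal to
$\det(x_i^{k_j})/\prod_{i<j}(x_i-x_j)$.
Let square brackets denote coefficient extraction.
For $F\in\hat\La_{\mathbb{F}}$ and $\la$ with at most $2n$ parts it follows
that
\begin{equation}\label{Eq_coef}
[s_\la]F=\big[x_1^{k_1}\cdots x_{2n}^{k_{2n}}\big]\,
F(x_1,\dots,x_{2n})\prod_{1\leq i<j\leq 2n}(x_i-x_j).
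\end{equation}
We will also use the ring involution $\omega$, which acts on Schur functions
and on the power sums $p_r:=\sum_i x_i^r$ by $\omega s_\la=s_{\la'}$ and
$\omega p_r=(-1)^{r-1}p_r$ \cite[\S I.2--3]{Macdonald95}.

\subsection{Pfaffians}
The Pfaffian of a skew-symmetric matrix $(b_{i,j})_{1\leq i,j\leq 2n}$ is the
signed sum of the products $b_{i_1,j_1}\cdots b_{i_n,j_n}$ over all perfect
matchings $\{i_1<j_1\},\dots,\{i_n<j_n\}$ of $\{1,\dots,2n\}$.
Every index occurs exactly once in each term, so that
$\pf(c_ic_jb_{i,j})=c_1\cdots c_{2n}\pf(b_{i,j})$.
Let
\[
\phi(u,v):=\frac{u-v}{1-uv},
\]
and observe that
\begin{equation}\label{Eq_invert}
\phi(1/u,v)=\phi(u,1/v)=1/\phi(u,v).
\end{equation}
The following is a well-known form of Schur's Pfaffian \cite{Schur11}; see
\cite[Proposition~2.3]{Stembridge90}.
We recall a standard proof to keep the note self-contained.

\begin{lemma}\label{Lem_Schur}
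For indeterminates $x_1,\dots,x_{2n}$,
\begin{equation}\label{Eq_Schur}
\pf_{1\leq i,j\leq 2n}\big(\phi(x_i,x_j)\big)
=\prod_{1\leq i<j\leq 2n}\phi(x_i,x_j).
\end{equation}
\end{lemma}
\begin{proof}
Expansion along the first row and induction on $n$ reduce the claim to
\[
\sum_{j=2}^{2n}\phi(x_1,x_j)\prod_{i\neq 1,j}\frac{1}{\phi(x_j,x_i)}
=\prod_{j=2}^{2n}\phi(x_1,x_j).
\]
As rational functions of $x_1$ both sides are finite at infinity, and by
\eqref{Eq_invert} they have equal residues at their simple poles $x_1=1/x_j$.
Their difference is therefore independent of $x_1$.
Since $\phi(\pm1,v)=\pm1$, it takes opposite values at $x_1=1$ and $x_1=-1$,
and so it is zero.
\end{proof}

A limiting case of \eqref{Eq_Schur} is Cauchy's double alternant, written as
a Pfaffian.

\begin{lemma}\label{Lem_Cauchy}
Let $y_1,\dots,y_{2n}$ be distinct nonzero elements of a field, let
$\eps_1,\dots,\eps_{2n}\in\{1,-1\}$, and set $d:=\eps_1+\dots+\eps_{2n}$.
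Then, with diagonal entries read as zero,
\[
\pf_{1\leq i,j\leq 2n}\bigg(\frac{\chi(\eps_i\neq\eps_j)}{y_i-y_j}\bigg)
=\chi(d=0)\prod_{1\leq i<j\leq 2n}(y_i-y_j)^{\eps_i\eps_j}.
\]
\end{lemma}
\begin{proof}
Substitute $x_i=(ty_i)^{\eps_i}$ in \eqref{Eq_Schur}, with $t$ an
indeterminate. By \eqref{Eq_invert},
\[
\phi(x_i,x_j)
=t^{\eps_i\eps_j}\bigg(\frac{y_i-y_j}{1-t^2y_iy_j}\bigg)^{\eps_i\eps_j}.
\]
Multiply each matrix entry on the left by $t$, and accordingly the right-hand
side by $t^n$. The power of $t$ in front of the product then has exponent
$n+\sum_{i<j}\eps_i\eps_j=d^2/2$. Now set $t=0$.
\end{proof}

\section{A two-variable expansion}\label{Sec_two}
For integers $k\geq 0$ define
\begin{equation}\label{Eq_w}
z_k:=q^{2n-k}\quad\text{and}\quad
w_k:=\prod_{l=0}^{k-1}(z_k-z_l)^{(-1)^{k-l+1}}.
\end{equation}
Because $z_k-z_l=z_k(1-q^{k-l})$, we have explicitly
\begin{equation}\label{Eq_wexplicit}
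w_{2r}=\frac{(q;q^2)_r}{(q^2;q^2)_r}\quad\text{and}\quad
w_{2r+1}=z_{2r+1}\frac{(q;q^2)_{r+1}}{(q^2;q^2)_r}.
\end{equation}
The $q$-binomial theorem
$\sum_{r\geq0}z^r(a;q)_r/(q;q)_r=(az;q)_\infty/(z;q)_\infty$
\cite[Equation~(1.3.2)]{GR04} thus gives
\[
f(u):=\frac{(qu^2;q^2)_\infty}{(u^2;q^2)_\infty}=\sum_{r\geq 0}w_{2r}u^{2r}.
\]

\begin{proposition}\label{Prop_two}
Let $a_{k,l}:=w_kw_l/(z_k-z_l)$ if $k-l$ is odd, and $a_{k,l}:=0$ otherwise.
Then
\[
\phi(u,v)f(u)f(v)=\sum_{k,l\geq 0}a_{k,l}u^kv^l.
\]
\end{proposition}
\begin{proof}
After multiplication by $1-uv$ the claim reads
\[
[u^kv^l]\,(u-v)f(u)f(v)=a_{k,l}-a_{k-1,l-1}\qquad(k,l\geq 0),
\]
where a term with a negative index is zero.
Both sides vanish for even $k-l$ and change sign when $k$ and $l$ are
swapped, so we may take $k$ odd and $l$ even.
The left-hand side is then $w_{k-1}w_l$.
By \eqref{Eq_wexplicit} we have $w_k=(z_k-z_0)w_{k-1}$ and, for $l>0$,
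\[
w_{l-1}=q(z_l-z_0)w_l,\qquad z_{k-1}-z_{l-1}=q(z_k-z_l).
\]
Hence
\[
a_{k,l}=w_{k-1}w_l\,\frac{z_k-z_0}{z_k-z_l}\quad\text{and}\quad
a_{k-1,l-1}=w_{k-1}w_l\,\frac{z_l-z_0}{z_k-z_l},
\]
the second formula being trivially true for $l=0$.
The difference is $w_{k-1}w_l$, as required.
\end{proof}

\section{The Littlewood identities}\label{Sec_proofs}
\subsection{Proof of Theorem~\ref{Thm_main}}
Let $F$ be the right-hand side of \eqref{Eq_L1}.
Take any partition $\la$, and choose $n$ so that $\la$ has at most $2n$ parts.
By Lemma~\ref{Lem_Schur},
\[
F(x_1,\dots,x_{2n})\prod_{1\leq i<j\leq 2n}(x_i-x_j)
=\pf_{1\leq i,j\leq 2n}\big(\phi(x_i,x_j)f(x_i)f(x_j)\big).
\]
Each term of this Pfaffian is a product of series in disjoint pairs of
variables, so the coefficient in \eqref{Eq_coef} may be extracted entry by
entry. (This is a trivial instance of the minor summation formula of
\cite{IW95}.) Proposition~\ref{Prop_two} yields
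\[
[s_\la]F=\pf_{1\leq i,j\leq 2n}(a_{k_i,k_j})
=w_{k_1}\cdots w_{k_{2n}}\pf_{1\leq i,j\leq 2n}
\bigg(\frac{\chi(\text{$k_i-k_j$ odd})}{z_{k_i}-z_{k_j}}\bigg).
\]
Apply Lemma~\ref{Lem_Cauchy} with $y_i=z_{k_i}$ and $\eps_i=(-1)^{k_i}$.
By (B), the result is zero unless $\twocore{\la}=0$, in which case
\[
[s_\la]F
=\prod_{i=1}^{2n}\bigg(w_{k_i}\prod_{j>i}
(z_{k_i}-z_{k_j})^{(-1)^{k_i-k_j}}\bigg)
=\prod_{i=1}^{2n}\prod_{\substack{0\leq l<k_i\\ l\notin K}}
(z_{k_i}-z_l)^{(-1)^{k_i-l+1}}.
\]
Indeed, the product over $j>i$ cancels precisely those factors of $w_{k_i}$
in \eqref{Eq_w} for which $l\in K$.
By (A), the surviving differences $h=k_i-l$ are the hook lengths in row $i$,
and $z_{k_i}-z_l=q^{i-\la_i}(1-q^h)$. Therefore
\[
[s_\la]F
=\prod_{(i,j)\in\la}
\Big(q^{i-\la_i}\big(1-q^{h(i,j)}\big)\Big)^{(-1)^{h(i,j)+1}}
=q^{\varsigma(\la)}
\frac{\prod_{h\in\Ho{\la}}(1-q^h)}{\prod_{h\in\He{\la}}(1-q^h)},
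\]
which proves \eqref{Eq_L1}.

Just as for the classical pair \eqref{Eq_classical}, the second identity is
the image of the first under $\omega$. We have
\[
\log f(u)=\sum_{r\geq 1}\frac{u^{2r}}{r(1+q^r)}
\quad\text{and}\quad
\log\prod_{i<j}\frac{1}{1-x_ix_j}=\sum_{r\geq 1}\frac{p_r^2-p_{2r}}{2r},
\]
and the first product in \eqref{Eq_L2} arises from that in \eqref{Eq_L1} by
$x_i^2\mapsto qx_i^2$.
The right-hand sides of \eqref{Eq_L1} and \eqref{Eq_L2} are thus
\begin{equation}\label{Eq_exp}
\exp\bigg(\sum_{r\geq 1}\frac{1}{2r}
\Big(p_r^2\pm\frac{1-q^r}{1+q^r}\,p_{2r}\Big)\bigg),
\end{equation}
with the upper and lower sign respectively, and $\omega$ interchanges them.
It interchanges the left-hand sides too, because conjugation preserves both
the multiset of hook lengths and the property of having empty $2$-core.
This proves \eqref{Eq_L2}. \qed

\subsection{Proof of Corollary~\ref{Cor}}
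If $\twocore{\la}=0$ then, by (A) and (B),
\[
\abs{\Ho{\la}}-\abs{\He{\la}}
=\sum_{i=1}^{2n}\chi(\text{$k_i$ odd})+\sum_{1\leq i<j\leq 2n}(-1)^{k_i-k_j}
=n+2\binom{n}{2}-n^2=0.
\]
As $q\to1$ the coefficient of $s_\la$ in \eqref{Eq_L1} therefore tends to
$\prod_{h\in\Ho{\la}}h/\prod_{h\in\He{\la}}h$.
At the same time \eqref{Eq_exp} tends, degree by degree, to
$\prod_{i,j\geq 1}(1-x_ix_j)^{-1/2}$, which is the required product. \qed

\end{document}
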